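\documentclass[11pt]{article}
\usepackage{hyperref, amsfonts, amsthm, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Diameter of SUM Equilibria in the\\ Bounded Budget Network Creation Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study the network creation game in which every player owns a prescribed number of links
and places them so as to minimize its total distance to the other players.
Ehsani et al.\ proved that a connected equilibrium of this game with $n$ players has diameter $2^{O(\sqrt{\log n})}$,
and this is still the best known bound.
We give a short, self-contained proof.
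It examines one path in a breadth-first search tree and counts pairs of vertices in one extremal ball.
It needs no weighted game, no folding or contraction of the graph, no separate case for trees,
and no recursion over radii.
The bound obtained is explicit: the diameter is at most $72\,(4\log n+3)\,6^{\sqrt{\log n}}$.
\end{abstract}

\section{Introduction}

Many networks have no designer.
Their links are set up by the participants, each of whom has limited resources and wants to be close to everybody else.
\emph{Network creation games} model this situation.
A basic question about such a game is how far apart two players can be
once nobody wishes to change the network any more.

Ehsani, Shokat Fadaee, Fazli, Mehrabian, Sadeghian Sadeghabad, Safari and Saghafian~\cite{ehsani}
asked this question for the \emph{bounded budget} game,
in which the number of links owned by each player is fixed in advance.
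Their main general result is that in the SUM version, whatever the budgets are,
a connected equilibrium has diameter $2^{O(\sqrt{\log n})}$.
Much of the length of their proof is due to ownership:
a badly placed link can be moved by only one of its endpoints, and some players may own no link at all.
In this paper we give a simpler proof of their theorem.

\subsection{Previous Work}

Fabrikant, Luthra, Maneva, Papadimitriou and Shenker~\cite{fabrikant}
introduced the game in which players buy any number of links at a price $\alpha$ each.
Demaine, Hajiaghayi, Mahini and Zadimoghaddam~\cite{demaine} obtained a bound of $2^{O(\sqrt{\log n})}$
on its price of anarchy.
Their method is to pack many disjoint balls into a larger ball,
which gives a recurrence for the minimum size of a ball of a given radius.
Alon, Demaine, Hajiaghayi and Leighton~\cite{adhl} carried the method over to a game without prices,
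in which either endpoint of an edge may swap it for another.
The role of the price is then played by the cost of giving up an edge that lies outside a breadth-first search tree.
For the same game, Nikoletseas, Panagopoulou, Raptopoulos and Spirakis~\cite{nikoletseas}
used a random swap to show that two non-leaf vertices are almost equally far from most other vertices.

Budgets were considered by Laoutaris, Poplawski, Rajaraman, Sundaram and Teng~\cite{laoutaris} for one-way links,
and by Ehsani et al.~\cite{ehsani} for two-way links.
The proof of the diameter bound in~\cite[Theorem~6.9]{ehsani} has three stages.
The first shows that a ball inducing a tree has radius $O(\log n)$.
It passes to a vertex-weighted game, folds pendant subtrees, distinguishes two kinds of leaves,
and contracts paths of degree-two vertices.
The second bounds what a vertex could gain from an extra arc.
The third runs the packing recurrence as in~\cite{adhl}.
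Equilibria that are trees are handled by a separate theorem.

Mihal\'ak and Schlegel~\cite{mihalak} studied \emph{asymmetric swap equilibria},
in which no owner benefits from moving a single link,
and proved a logarithmic diameter bound under a minimum degree assumption.
Very recently, Alimi, Bil\`o, Gawendowicz and Lenzner~\cite{alimi} constructed SUM equilibria
with positive budgets and diameter $\Omega(\sqrt{\log n/\log\log n})$.
We know of no improvement of the general upper bound of~\cite{ehsani}, nor of an earlier simplification of its proof.

\subsection{The model and notation}

The model is that of~\cite{ehsani}.
There are $n\geq 2$ players, and player $x$ has an integer \emph{budget} $b_x$ with $0\leq b_x<n$.
A strategy of $x$ is a set of exactly $b_x$ other players.
A choice of strategies defines a directed graph $G$, called a \emph{realization},
which contains the arc $\arc{xy}$ whenever $x$ has chosen $y$.
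We say that $x$ \emph{owns} this arc and that the arc \emph{ends} at $y$.
Directions record ownership only.
Paths, cycles, connectivity and the distance $\dist(x,y)$ all refer to the underlying multigraph,
which has one edge for each arc; two opposite arcs form a cycle of length two.
Vertices in different components are declared to be at distance $n^2$.
We write $\diam(G)$ for the largest distance in $G$, and $B_s(u)=\{v:\dist(u,v)\leq s\}$.

We deal only with the SUM version, where the \emph{cost} of $x$ is $\sum_w \dist(x,w)$.
A realization is an \emph{equilibrium graph} if no player can lower its cost by changing its own strategy.
The \emph{price of anarchy} is the largest diameter of an equilibrium graph
divided by the smallest diameter of a realization.
The only change of strategy that we use is a \emph{swap}:
a vertex $x$ replaces one arc $\arc{xy}$ by an arc $\arc{xv}$, where $v\neq x$ is not adjacent to $x$.

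A \emph{BFS tree} with root $u$ is a spanning tree in which the depth of each vertex $v$ equals $\dist(u,v)$.
Logarithms are to base 2, and throughout the paper
$$r=\lfloor 4\log n\rfloor+3 \qquad\text{and}\qquad p=\sqrt{\log n}.$$

\subsection{Our results and organization of the paper}

We prove that every connected equilibrium graph has diameter at most $72\,r\,6^{p}$.
This gives Theorem~6.9 and Corollary~6.10 of~\cite{ehsani} in full, with explicit constants.
Since only swaps are used, the diameter bound holds for all connected asymmetric swap equilibria.
The proof relies on no earlier result.

As in~\cite{adhl,ehsani}, the plan is to find an arc that its owner can spare, and then a good place to move it to.
What is new is how the two steps are carried out.

In Section~\ref{sec:spare} we find the spare arc.
Where~\cite{ehsani} transforms the whole graph, we walk down a single path of a BFS tree,
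always taking the smallest branch that goes deep enough.
This also covers the case of trees.
The doubling inequality used along the path is the one in~\cite[Theorem~3.3 and Lemma~6.5]{ehsani},
and the count of branching points is the familiar count of light edges~\cite{sleator}.
Moving a non-tree arc, as we do in Lemma~\ref{lem:closer}, is an idea of~\cite{adhl}.

In Section~\ref{sec:diameter} we prove the theorem.
We choose a ball that minimizes its size divided by the $p$-th power of its radius,
and we average over the vertices of that ball.
This replaces the packing, the recurrence and its solution by one double count.
Selecting a ball by comparing its volume with a power of its radius is a standard device in metric geometry;
see Gromov~\cite{gromov} and Guth~\cite{guth}.
Section~\ref{sec:conclusion} discusses the limits of the method.

\section{Spare arcs in equilibrium graphs}
\label{sec:spare}

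In this section $G$ is a connected equilibrium graph.
We first show that a tall BFS tree must miss an arc close to its root.

\begin{lemma}
\label{lem:spare}
Let $T$ be a BFS tree of $G$ with root $u$ and height at least $r$.
Then there is an arc $\arc{xy}$ outside $T$ with $\dist(u,x)\leq r$.
\end{lemma}

\begin{proof}
Suppose not.
Then every edge with an endpoint of depth less than $r$ belongs to $T$, because its owner has depth at most $r$.

Let $T_v$ be the set of descendants of $v$, including $v$,
and call $v$ \emph{deep} if $T_v$ contains a vertex of depth $r$.
Define a shortest path $P=v_0v_1\dots v_r$ by setting $v_0=u$
and letting $v_{i+1}$ be a deep child of $v_i$ with the fewest descendants.
For $0<i<r$, call $v_i$ a \emph{fork} if it has more than one deep child, and \emph{plain} otherwise.
At a fork we have $|T_{v_{i+1}}|\leq |T_{v_i}|/2$, so there are at most $\log n$ forks.

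For plain $v_i$, let $A_i=T_{v_i}\setminus T_{v_{i+1}}$.
These sets are disjoint, and $A_i$ meets $P$ only in $v_i$.
All vertices of $A_i$ have depth less than $r$, and therefore
\begin{equation}
\label{eq:exits}
\text{the only edges leaving $A_i$ are $v_{i-1}v_i$ and $v_iv_{i+1}$.}
\end{equation}

Suppose that $P$ contains the arc $\arc{v_{i-1}v_i}$ and that $v_i$ is plain.
Let $v_{i-1}$ swap this arc for $\arc{v_{i-1}v_{i+1}}$.
Its distances change as follows.
\begin{itemize}
\item The distance to each vertex of $A_i$ grows by at most 1, since $v_i$ can be reached through $v_{i+1}$.
\item No other distance grows.
By~\eqref{eq:exits}, a shortest path to a vertex outside $A_i$ either avoids the deleted arc
or begins with $v_{i-1}v_iv_{i+1}$, and in the latter case the new arc shortens it.
\item The distances to $v_r$ and to all vertices of $A_j$, for plain $v_j$ with $j>i$, drop by 1.
Indeed, $P$ is a shortest path and $A_j$ can be entered only at $v_j$,
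so each of these vertices had a shortest path beginning with $v_{i-1}v_iv_{i+1}$.
\end{itemize}
The swap cannot lower the cost of $v_{i-1}$, so
$$|A_i|\;\geq\; 1+\sum_{j>i,\ v_j\text{ plain}}|A_j|.$$
If there are $m$ such indices $i$, then their sets $A_i$, taken from last to first,
have sizes at least $1,2,4,\dots,2^{m-1}$.
None of them contains $v_r$, so $2^m\leq n$.

Thus at most $\log n$ arcs of $P$ point towards $v_r$ and end at a plain vertex.
This count used only that $P$ is a shortest path and that the disjoint sets $A_i$
meet $P$ in $v_i$ and satisfy~\eqref{eq:exits}.
Reversing $P$ therefore gives the same bound for arcs pointing towards $v_0$.
Every remaining arc of $P$ ends at a fork (at most two arcs each) or at $v_0$ or $v_r$ (at most one arc each).
Hence $r\leq 2\log n+2\log n+2$, contrary to the definition of $r$.
\end{proof}

The owner of the arc just found can move it without damaging $T$.
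This has the following consequence, which is all that the diameter bound needs to know about equilibria.

\begin{lemma}
\label{lem:closer}
For all vertices $u,v$ of $G$ and all $k>0$, the set
$$W=\{w:\dist(v,w)\leq \dist(u,w)-k\}$$
has at most $2rn/k$ elements.
\end{lemma}

\begin{proof}
We may assume that $k>2r$ and $W\neq\emptyset$.
Then a BFS tree $T$ with root $u$ has height at least $k>r$,
so Lemma~\ref{lem:spare} gives an arc $\arc{xy}$ outside $T$ with $\dist(u,x)\leq r$.
For $w\in W$ we have
$$\dist(v,w)\leq \dist(x,w)+r-k<\dist(x,w)-1.$$
Hence $v$ is neither equal nor adjacent to $x$, and shortest paths from $v$ to vertices of $W$ avoid $x$.

Let $x$ swap $\arc{xy}$ for $\arc{xv}$.
Before the swap, its distance to any vertex $w$ was at least $\dist(u,w)-r$.
Afterwards this distance is at most $\dist(u,w)+r$, because $T$ is intact.
For $w\in W$ it is even at most $1+\dist(v,w)\leq\dist(u,w)+r-k$.
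So the cost of $x$ changes by at most $2rn-k|W|$, and in an equilibrium this number cannot be negative.
\end{proof}

\section{An upper bound for the diameter in the SUM version}
\label{sec:diameter}

In this section we prove the main theorem by applying Lemma~\ref{lem:closer} inside one well-chosen ball.

\begin{theorem}
\label{thm:main}
Every connected equilibrium graph $G$ in the SUM version satisfies
$$\diam(G)\leq 72\,(4\log n+3)\,6^{\sqrt{\log n}}=2^{O(\sqrt{\log n})}.$$
\end{theorem}

\begin{proof}
We may assume that $\diam(G)\geq 3$.
Let $L\in\{1,3,9,\dots\}$ be the largest power of 3 with $2L<\diam(G)$, so that $\diam(G)\leq 6L$.
Choose a vertex $u$ and a radius $R\in\{1,3,9,\dots,L\}$ that together minimize $|B_R(u)|/R^p$, and put $B=B_R(u)$.
Then
\begin{equation}
\label{eq:sparse}
|B_s(t)|\geq (s/R)^p\,|B| \qquad\text{for every vertex $t$ and every $s\in\{1,3,9,\dots,L\}$.}
\end{equation}

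First we take $s=L$.
Two vertices at distance $\diam(G)$ have disjoint balls of radius $L$,
and one of these balls has at most $n/2$ vertices.
So $(L/R)^p|B|\leq n/2$.
Since $L\geq R$ and $|B|\geq 1$, this gives both
$$|B|\leq n/2 \qquad\text{and}\qquad L\leq n^{1/p}R=2^pR.$$

Next we show that $R\leq 12\,r\,3^p$.
This is clear if $R=1$, so write $R=3k$, where $k$ is again a power of 3.
We count the pairs of vertices $(v,w)$ with
$$v\in B \qquad\text{and}\qquad \dist(v,w)\leq\dist(u,w)-k.$$
Let $w$ be any of the at least $n/2$ vertices outside $B$,
and let $t$ be the vertex at distance $2k$ from $u$ on a shortest path from $u$ to $w$.
Every $v\in B_k(t)$ lies in $B$ and satisfies $\dist(v,w)\leq k+\dist(t,w)=\dist(u,w)-k$.
By~\eqref{eq:sparse}, there are at least $3^{-p}|B|$ such vertices $v$.
On the other hand, by Lemma~\ref{lem:closer}, each $v\in B$ is paired with at most $2rn/k$ vertices $w$.
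Therefore
$$\frac n2\cdot 3^{-p}|B|\;\leq\;|B|\cdot\frac{2rn}{k},$$
that is, $k\leq 4\,r\,3^p$, as required.

Altogether, $\diam(G)\leq 6L\leq 6\cdot 2^pR\leq 72\,r\,6^p$.
\end{proof}

For completeness we deduce the bound on the price of anarchy.
The connectivity argument is that of~\cite[Lemma~3.1]{ehsani}.

\begin{corollary}
For all budgets, the price of anarchy in the SUM version is $2^{O(\sqrt{\log n})}$.
\end{corollary}

\begin{proof}
If the budgets add up to less than $n-1$, then all realizations have diameter $n^2$ and the ratio is 1.
Otherwise, by Theorem~\ref{thm:main}, it is enough to show that equilibrium graphs are connected.
A disconnected realization with at least $n-1$ arcs contains a cycle.
Let the owner of an arc on this cycle swap it for an arc into another component.
The two components merge.
The owner's total distance to their vertices falls from at least $n^2$ to less than $n^2$,
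and its other distances stay the same.
So the realization is not an equilibrium graph.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We reduced the diameter bound of~\cite{ehsani} to two lemmas and a double count.
The first lemma also contains the logarithmic bound for trees~\cite[Theorem~3.3]{ehsani}.
If an equilibrium graph is a tree, then no arc lies outside a BFS tree, so its diameter is at most $4\log n+2$.

Theorem~\ref{thm:main} used the game only through Lemma~\ref{lem:closer},
and that lemma alone cannot give a bound of smaller order in the exponent.
For $q>m^2$, Lavrov, Loh and Messegu\'e~\cite[Section~3.1]{lavrov} construct a graph
with $n=q^m$ vertices and diameter $2^m-1$ in which, from each vertex,
all but at most $m^2n/q$ vertices are at distance exactly $2^m-1$.
Take $q=m^22^m$.
Any two vertices are then equally far from all but at most $2n/2^m$ vertices,
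so the conclusion of Lemma~\ref{lem:closer} holds, while the diameter is $2^{(1-o(1))\sqrt{\log n}}$.
A better bound must therefore use more of the equilibrium condition.
It remains open whether SUM equilibria have polylogarithmic diameter,
as Alon et al.~\cite{adhl} conjectured for their game.

\end{document}
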